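\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\tM}{\tilde M}
\newcommand{\tP}{\tilde\Pi}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\V}{\mathcal V}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Sharp thresholds for Poincar\'e series]{Sharp thresholds for Szeg\H o kernels and Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(L,h)\to M=\tM/\Gamma$ be a positive line bundle whose curvature $\omega$ is a complete K\"ahler metric with $\Ric(\omega)\geq-\kappa\omega$, and let $\delta$ be the critical exponent of $\Gamma$. We prove that the Szeg\H o kernel of $L^N$ is the Poincar\'e series of the Szeg\H o kernel of the cover whenever $N>\kappa+\delta^2/8$. This bound is optimal in every dimension $m\geq2$. On compact curves the optimal bound is $N>\kappa$, and no bound independent of $h$ exists. Surjectivity of Poincar\'e series needs no metric hypothesis: we prove it on compact $M$ whenever $L^N\otimes K^{-2}$ is nef, and for $K^N$, $N\geq 2$, on every projective manifold of general type.
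\end{abstract}

\maketitle

Let $M$ be a complex manifold of dimension $m$ with canonical bundle $K$, and let $\tM\to M$ be a connected Galois covering with group $\Gamma$. Let $(L,h)\to M$ be a positive Hermitian line bundle. We assume that its curvature $\omega=-\ddbar\log|e_L|_h^2$, where $e_L$ is a local holomorphic frame, is a complete K\"ahler metric. Lu and Zelditch \cite{LZ} proved that, for compact $M$ and $N\geq N_0(M,L,h)$, the Szeg\H o kernel of $L^N$ is the Poincar\'e series of the Szeg\H o kernel of the universal cover. They deduced that Poincar\'e series are surjective for such $N$, and left open the least $N_0$ for both results. In this article we find optimal general bounds for each.

We first fix notation. Bundles and metrics on $M$ and their pull-backs to $\tM$ are denoted by the same letters. Distances are those of the Riemannian metric $\omega(\cdot,J\cdot)$, and $dV=\omega^m/m!$. The \emph{critical exponent} is
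$$\delta=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma: d(x,\gamma x)\leq R\}.$$
For compact $M$ it is the volume entropy of $\tM$. Let $\Pi_N$ and $\tP_N$ be the orthogonal projections onto the $L^2$ holomorphic sections of $L^N$ over $M$ and $\tM$. The relation in question is
\begin{equation}\label{SUM}
\Pi_N(x,y)=\sum_{\gamma\in\Gamma}\tP_N(\gamma x,y).
\end{equation}
We say that the series \emph{converges normally} if $\sum_\gamma\sup_{x,y\in U}|\tP_N(\gamma x,y)|<\infty$ for each compact $U\subset\tM$. We say that \eqref{SUM} \emph{holds} if the series converges normally and the two sides agree. Our main result is the following.

\begin{maintheo}\label{MAIN}
Suppose that $\Ric(\omega)\geq-\kappa\omega$, where $\kappa\geq0$.
\begin{enumerate}
\item[(a)] The relation \eqref{SUM} holds for every
$$N>\kappa+\frac{\delta^2}{8}.$$
In particular it holds for every $N>(2m+7)\kappa/8$.
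\item[(b)] If $M$ is a compact Riemann surface, \eqref{SUM} holds for every $N>\kappa$.
\item[(c)] For each $m\geq2$ there is a compact $M$ with $\delta>0$ for which the series fails to converge absolutely at $N=\kappa+\delta^2/8$. There is a compact Riemann surface for which it fails to do so at $N=\kappa$.
\end{enumerate}
\end{maintheo}

For example, let $M$ be compact and let $L=K$ be ample, with its K\"ahler--Einstein metric. Then $\kappa=1$, so \eqref{SUM} holds for $N\geq1+m/4$, and hence for all $N\geq2$ when $m\leq4$.

Ma and Marinescu \cite{MM} gave another proof of \eqref{SUM}, valid on compact symplectic manifolds. Their threshold involves a bound on the sectional curvature and the constant in a heat kernel estimate. Ioos, Lu, Ma and Marinescu \cite{ILMM} recently proved \eqref{SUM}, for large $N$, on finite-volume orbifold quotients of manifolds of bounded geometry. Theorem \ref{MAIN}(a) requires neither finite volume nor bounded geometry. It follows from Theorem \ref{GAP}, which also allows Hermitian manifolds, vector bundles and orbifold quotients, and assumes only a spectral gap on the cover.

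The rate of $L^2$ decay behind (a) is not new. Berger, Dall'Ara and Son \cite{BDS} obtained every smaller rate by Agmon's method, without considering Poincar\'e series. We use finite propagation speed \cite{CGT}, as does \cite{MM}, together with a continuous version of the Chebyshev polynomials used for band matrices in \cite{DMS}. This gives the convergence and the value of the sum together. Part (b) rests on Kato's inequality, which Berndtsson \cite{B} applied to the $\dbar$ equation in the plane.

One would like a threshold depending only on $(M,L)$. There is none, even on a curve.

\begin{maintheo}\label{NOUNIF}
Let $M$ be a compact Riemann surface of genus $g\geq2$, let $\tM$ be its universal cover, and let $L$ be a line bundle of positive degree. For every $N\geq2g$ there is a positively curved metric $h$ on $L$ such that $\tP_N(\cdot,y)\notin L^1(\tM)$ for some $y$. In particular \eqref{SUM} does not hold for this $h$ and $N$.
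\end{maintheo}

For surjectivity the answer is different. If $M$ is compact and $E\to M$ is a line bundle, the Poincar\'e map
$$P:H^0_{L^1}(\tM,E)\to H^0(M,E),\qquad Pf(x)=\sum_{\gamma\in\Gamma}f(\gamma x),$$
is defined on the integrable holomorphic sections and does not depend on any choice of metrics.

\begin{maintheo}\label{SURJ}
Let $M$ be a projective manifold and let $\tM\to M$ be any Galois covering. Let $E=K^r\otimes G$, where $r\geq2$ and $G$ is a nef line bundle. If $E$ is big, then $P:H^0_{L^1}(\tM,E)\to H^0(M,E)$ is surjective.

In particular, on a projective manifold of general type, every pluricanonical form of weight $r\geq2$ is the Poincar\'e series of an integrable holomorphic form on $\tM$.
\end{maintheo}

The number $2$ cannot be lowered: for each real $t<2$ there are $M$ and an ample $E$, with $c_1(E)-t\,c_1(K)$ ample, for which $P$ is not surjective (\S\ref{BALL}).

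Surjectivity in all weights $r\geq2$ is classical for bounded symmetric domains (Earle \cite{Ear}; see also \cite{W}). Koll\'ar \cite[Chapter 7]{K} proved it on general covers under additional hypotheses on the Bergman kernel, and \cite{LZ,MM} give it for large powers of a positive bundle. To our knowledge Theorem \ref{SURJ} is new even when $K$ is ample. Its proof does not use Szeg\H o kernels. It combines a homological argument modelled on H\"ormander's use of the Koszul complex \cite{H} with an induction modelled on the proofs of invariance of plurigenera by Siu and P\u aun \cite{S,P}.

Lu and Zelditch suggested that convergence of the series is the natural restriction in this problem. Theorem \ref{SURJ} confirms this in an explicit range.

\begin{maincor}\label{COR}
Let $M$ be compact and suppose that $L^N\otimes K^{-2}$ is nef. Then $P$ is surjective for $L^N$. For every $h$, the relation \eqref{SUM} holds if and only if its right side converges normally.
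\end{maincor}

The bound of Theorem \ref{MAIN}(a) is optimal as a general bound, but it is not the least $N_0$ on each individual manifold (\S\ref{BALL}). We do not know whether the series converges for all $N\geq2$ in the K\"ahler--Einstein case when $m\geq5$.

\section{Bergman/Szeg\H o kernels}

In this section we reduce \eqref{SUM} to a statement about compactly supported sections, and we work out the example that gives the lower bounds.

\subsection{The action of $\Gamma$ and a reduction}\label{SETUP}
Here and in \S\ref{SPEC} the setting is more general. Let $\tM$ be a complete Hermitian manifold and $E\to\tM$ a Hermitian holomorphic vector bundle. Let $\Gamma$ be a discrete group acting properly by automorphisms of these data, possibly with fixed points. We use the action to identify the fibres of $E$ along orbits.

Choose a smooth $\chi\geq0$ with $\sum_\gamma\chi\circ\gamma=1$, the sum being locally finite. Sections on $M$ are the invariant sections on $\tM$, with inner product $\int_{\tM}\chi\langle\cdot,\cdot\rangle\,dV$. Then
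\begin{equation}\label{UNFOLD}
\langle s,Pf\rangle_M=\int_{\tM}\langle s,f\rangle\,dV,\qquad f\in C_c^\infty(\tM,E).
\end{equation}
We write $\Pi$ and $\tP$ for the two Szeg\H o projections of $E$.

\begin{lem}\label{RED}
Suppose that for each compact $U\subset\tM$ the sum $\sum_\gamma\|\tP f\|_{L^1(\gamma U)}$ is bounded as $f$ ranges over any bounded subset of $C_c^\infty(\tM,E)$. Suppose also that $P\tP f=\Pi Pf$ for all such $f$. Then \eqref{SUM} holds for $E$.
\end{lem}

\begin{proof}
Let $e\in E_y$ be a unit vector. A radial bump function in a holomorphic chart gives, by the mean value property, a section $f\in C_c^\infty$ such that $\int\langle u,f\rangle\,dV=\langle u(y),e\rangle$ for all holomorphic $u$. These sections can be chosen in a bounded set when $y$ lies in a compact set. We have $\tP f=\tP(\cdot,y)e$, and $\Pi Pf=\Pi(\cdot,y)e$ by \eqref{UNFOLD}. The first hypothesis gives
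$$\sum_\gamma\int_{U\times U}|\tP(\gamma x,y)|<\infty$$
for every compact $U$, and Cauchy's estimates in $x$ and $\bar y$ give normal convergence. The second hypothesis identifies the sum.
\end{proof}

\subsection{Szeg\H o kernels for the ball}\label{BALL}
Let $\tM=\mathbb B^n$ and let $\Gamma\subset SU(n,1)$ be a torsion-free cocompact lattice. Let $L$ be the tautological bundle, which has a frame with $|e_L|^2=1-|z|^2$. Then $K=L^{n+1}$ and $\Ric(\omega)=-(n+1)\omega$. The volume form is a constant multiple of $(1-|z|^2)^{-n-1}$ times Lebesgue measure, and $1-|z|^2=\cosh^{-2}(d(0,z)/\sqrt2)$. Hence
$$\kappa=n+1,\qquad\delta=\sqrt2\,n,\qquad\kappa+\delta^2/8=(n+2)^2/4.$$
For $N>n$ the classical formula for the kernel gives
$$|\tP_N(x,y)|=c_{n,N}\cosh^{-N}\big(d(x,y)/\sqrt2\big).$$
Since $\Gamma$ is cocompact, the series in \eqref{SUM} converges absolutely if and only if $(1-|z|^2)^{N/2-n-1}$ is Lebesgue integrable, that is, if and only if $N>2n$.

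For $N=2n$ we also have $H^0_{L^1}(\mathbb B^n,L^N)=0$, because the spherical means of the modulus of a holomorphic function are nondecreasing. On the other hand $H^0(M,L^{2n})\neq0$ for $n\geq2$, by Kodaira vanishing and Hirzebruch proportionality. Thus $P$ is not surjective for $E=L^{2n}$. Since $c_1(E)=\frac{2n}{n+1}c_1(K)$, letting $n\to\infty$ proves the assertion following Theorem \ref{SURJ}.

\section{Proof of Theorem \ref{MAIN}}

\subsection{A spectral criterion}\label{SPEC}
We keep the setting of \S\ref{SETUP}. Let $\tilde\Delta$ and $\Delta$ denote $2\dbar^*\dbar$ on sections of $E$ over $\tM$ and $M$, with $\dbar$ given its maximal domain. These operators are self-adjoint and nonnegative, and their kernels are the ranges of $\tP$ and $\Pi$. Their principal symbol is $|\xi|^2$.

\begin{theo}\label{GAP}
If the spectrum of $\tilde\Delta$ is contained in $\{0\}\cup[\mu^2,\infty)$ for some $\mu>\delta/2$, then \eqref{SUM} holds for $E$.
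\end{theo}

\begin{proof}
For integers $k\geq0$ consider the entire functions
$$F_k(\lambda)=\frac{\cos\big(k\sqrt{\lambda-\mu^2}\big)}{\cosh(k\mu)}.$$
We have $F_k(0)=1$ and $|F_k|\leq1$ on $[0,\infty)$. Moreover $F_k(\lambda)\to0$ for each $\lambda>0$, and $|F_k|\leq2e^{-k\mu}$ on $[\mu^2,\infty)$. Let $f\in C_c^\infty(\tM,E)$ and put $u_k=F_k(\tilde\Delta)f$, so that $u_0=f$. The spectral theorem gives
\begin{equation}\label{CHEB}
\|u_k-\tP f\|_{L^2}\leq2e^{-k\mu}\|f\|_{L^2},\qquad F_k(\Delta)Pf\to\Pi Pf\ \text{ in }L^2(M).
\end{equation}
The second statement does not require a spectral gap on $M$.

By finite propagation speed \cite{CGT}, the Cauchy problem
$$\partial_t^2w+(\tilde\Delta-\mu^2)w=0,\qquad w(0)=f,\qquad\partial_tw(0)=0$$
has a smooth solution supported within distance $|t|$ of $\supp f$. This support is compact, by completeness. Hence $Pw(t)$ is a locally finite sum, has compact support in $M$, and solves the corresponding problem there. Uniqueness for the abstract wave equation shows that
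$$w(t)=\cos\big(t(\tilde\Delta-\mu^2)^{1/2}\big)f,\qquad Pw(t)=\cos\big(t(\Delta-\mu^2)^{1/2}\big)Pf.$$
Thus $u_k$ is supported within distance $k$ of $\supp f$, and
\begin{equation}\label{COMM}
Pu_k=F_k(\Delta)Pf.
\end{equation}

Fix a compact set $U$ and a number $\delta'$ with $\delta<\delta'<2\mu$. At most $Ce^{\delta'k}$ of the translates $\gamma U$ meet the support of $u_{k+1}-u_k$. The translates all have the same volume, and they have bounded overlap because the action is proper. By the Cauchy--Schwarz inequality and \eqref{CHEB},
$$\sum_\gamma\|u_{k+1}-u_k\|_{L^1(\gamma U)}\leq Ce^{\delta'k/2}\|u_{k+1}-u_k\|_{L^2}\leq Ce^{-(\mu-\delta'/2)k}\|f\|_{L^2}.$$
The constant depends on $f$ only through a compact set containing its support. Summing over $k$ gives the first hypothesis of Lemma \ref{RED}, and shows that $Pu_k\to P\tP f$ in $L^1_{\rm loc}$. By \eqref{CHEB} and \eqref{COMM}, $P\tP f=\Pi Pf$.
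\end{proof}

\subsection{$\dbar$ estimates on complete K\"ahler manifolds}
We write $\theta_F$ for the curvature form of a smooth Hermitian line bundle $F$. We use Demailly's form of H\"ormander's estimate.

\begin{theo}[{\cite[Th\'eor\`emes 4.1 and 5.1]{D}}]\label{DEM}
Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $m$. Let $\psi$ be quasi-plurisubharmonic on $X$ with $\theta_F+\ddbar\psi\geq\tau\omega$, where $\tau>0$. If $k\geq1$ and $v$ is a $\dbar$-closed $F$-valued $(m,k)$-form with $\int|v|^2e^{-\psi}<\infty$, then $v=\dbar u$ with
$$\tau\int_X|u|^2e^{-\psi}\,dV\leq\int_X|v|^2e^{-\psi}\,dV.$$
\end{theo}

\subsection{Completing the proof of Theorem \ref{MAIN}}

\begin{proof}[Proof of (a)]
The bundle $F=L^N\otimes K^{-1}$ has curvature $N\omega+\Ric(\omega)\geq(N-\kappa)\omega$. Apply Theorem \ref{DEM} on $\tM$ with $\psi=0$ and $k=1$. It gives $\|\dbar u\|^2\geq(N-\kappa)\|u\|^2$ for all sections $u$ of $L^N$ in the domain of $\dbar$ that are orthogonal to its kernel. We may therefore take $\mu^2=2(N-\kappa)$ in Theorem \ref{GAP}. The condition $\mu>\delta/2$ is then $N>\kappa+\delta^2/8$.

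Bishop's volume comparison theorem, in real dimension $2m$, gives $\delta^2\leq(2m-1)\kappa$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of (b)]
Put $c=N-\kappa>0$. On a Riemann surface, the operator $\Box=\dbar\dbar^*$ on $L^N$-valued $(0,1)$-forms satisfies $2\Box=\nabla^*\nabla+V$, where $V\omega=N\omega+\Ric(\omega)$. Thus $V\geq c$. For $f\in C_c^\infty(\tM,L^N)$ let $v=\Box^{-1}\dbar f$, so that $\tP f=f-\dbar^*v$.

Let $\Delta_0\geq0$ be the scalar Laplacian of $\tM$. Kato's inequality gives the pointwise domination $|v|\leq2(\Delta_0+c)^{-1}|\dbar f|$ (see \cite{HSU}). The heat semigroup contracts $L^1$, so $\|v\|_{L^1}\leq2c^{-1}\|\dbar f\|_{L^1}$. Interior elliptic estimates for $\Box v=\dbar f$ have the same constants on all translates of a compact set $U$. Hence $\sum_\gamma\|v\|_{C^1(\gamma U)}$ is finite, uniformly for $f$ in bounded sets.

This gives the first hypothesis of Lemma \ref{RED}, and also $P\tP f=Pf-\dbar^*Pv$. The left side is holomorphic, and $\dbar^*Pv$ is orthogonal to $H^0(M,L^N)$. Therefore $P\tP f=\Pi Pf$.
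\end{proof}

\begin{proof}[Proof of (c)]
We use \S\ref{BALL}. For $n=1$ the series diverges at $N=2=\kappa$. For $n=2$ it diverges at $N=4=\kappa+\delta^2/8$. For $m>2$, take the product of the latter example with $(\mathbb P^{m-2},\mathcal O(1))$ and its Fubini--Study metric. This changes neither $\kappa$ nor $\delta$. The Szeg\H o kernel is the product of the kernels of the factors, so the series still diverges on the diagonal at $N=4$.
\end{proof}

\section{Dependence on the metric: Proof of Theorem \ref{NOUNIF}}

We choose the metric so that the inner product concentrates on a set that is sampling for integrable sections and interpolating for bounded ones.

Identify $\tM$ with the unit disc. Fix a positively curved metric $h_0$ on $L$, with curvature $\omega_0$. All norms in this section are computed on $\tM$ with fixed metrics lifted from $M$. The bundle $E=L^N$ has degree $\ell\geq2g$, so it is globally generated and has a section $s_0$ with $\ell$ simple zeros. Let $Z$ consist of $\ell-1$ of them, and let $\tilde Z\subset\tM$ be the preimage of $Z$.

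The next lemma is an instance of Seip's density theorems \cite{Se}. We prove it by the $\dbar$ method, in the spirit of \cite{BO}.

\begin{lem}\label{SEIP}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] Any values of norm at most $1$ on $\tilde Z$ are taken by a holomorphic section $\sigma$ of $E$ with $\|\sigma\|_\infty\leq C$.
\item[(ii)] Every $f\in H^0_{L^1}(\tM,E)$ satisfies $\|f\|_1\leq C\sum_{z\in\tilde Z}|f(z)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F\to M$ have positive degree, and put $t=\deg F/(2g-2)$. With a metric of constant curvature, $F$ has a holomorphic frame on the disc of norm $(1-|z|^2)^t$. A bounded $F$-valued $(0,1)$-form is then $v\,d\bar z$ with $|v|\leq C(1-|z|^2)^{-t-1}$. The function
$$u(z)=\frac1\pi\int_{|w|<1}\frac{v(w)}{z-w}\Big(\frac{1-|w|^2}{1-z\bar w}\Big)^{t+1}dA(w)$$
solves $\dbar u=v\,d\bar z$. Since $2|1-z\bar w|\geq1-|z|+|z-w|$, it satisfies $|u|\leq C(1-|z|^2)^{-t}$. Thus $\dbar$ can be solved in $F$ with an $L^\infty$ estimate.

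Let $\zeta$ be the canonical section of $\mathcal O(Z)$. The bundle $E'=E\otimes\mathcal O(-Z)$ has degree $1$, and $K\otimes E'^{-1}$ has degree $2g-3$. Both degrees are positive.

For (i), use translates of fixed cutoff sections to construct a smooth $\sigma_1$ with the given values. It is holomorphic on discs of fixed radius about $\tilde Z$, and $\sigma_1$ and $\dbar\sigma_1$ are bounded. Solve $\dbar u=\dbar\sigma_1/\zeta$ in $E'$ with $u$ bounded, and put $\sigma=\sigma_1-\zeta u$.

For (ii), the same construction gives $f_1$ equal to $f$ on $\tilde Z$, with $\|f_1\|_1+\|\dbar f_1\|_1\leq C\sum_{\tilde Z}|f(z)|$. By Cauchy's estimates near $\tilde Z$, the section $u=(f-f_1)/\zeta$ of $E'$ is smooth and integrable. A bounded $(0,1)$-form $v$ with values in $K\otimes E'^{-1}$ equals $\dbar\beta$ with $\|\beta\|_\infty\leq C\|v\|_\infty$. Integration by parts, with cutoffs of bounded gradient, gives
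$$\Big|\int uv\Big|=\Big|\int\dbar u\wedge\beta\Big|\leq C\|\dbar u\|_1\|v\|_\infty.$$
Hence $\|u\|_1\leq C\|\dbar u\|_1\leq C\|\dbar f_1\|_1$, and (ii) follows from $f=f_1+\zeta u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NOUNIF}]
Let $\nu_\epsilon$ be the sum of $\epsilon\omega_0$ and smooth nonnegative area forms of mass one supported in the $\epsilon$-discs about the points of $Z$. Put
$$B_\epsilon(\sigma,f)=\int_{\tM}\langle\sigma,f\rangle_{h_0^N}\,\nu_\epsilon,\qquad B_0(\sigma,f)=\sum_{z\in\tilde Z}\langle\sigma(z),f(z)\rangle_{h_0^N}.$$
For holomorphic $\sigma$ and $f$, Cauchy's estimates give
\begin{equation}\label{CLOSE}
|B_\epsilon(\sigma,f)-B_0(\sigma,f)|\leq C\epsilon\|\sigma\|_\infty\|f\|_1.
\end{equation}
Here and below $C$ is independent of $\epsilon$. By the Aubin--Yau theorem \cite{Y}, the equation $\omega_0+\ddbar\phi=e^{N\phi}\nu_\epsilon$ has a smooth solution on $M$. The metric $h=h_0e^{-\phi}$ is positively curved, and the inner product it defines on sections of $L^N$ over $\tM$ is exactly $B_\epsilon$.

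Fix $y$ with $s_0(y)\neq0$, and an $h_0^N$-unit vector $e\in E_y$. A nonzero multiple $f$ of $\tP_N(\cdot,y)e$ satisfies
\begin{equation}\label{REP}
B_\epsilon(\sigma,f)=\langle\sigma(y),e\rangle_{h_0^N}
\end{equation}
for all $L^2$ holomorphic $\sigma$. Suppose that $f\in L^1$. Then \eqref{REP} holds for all bounded holomorphic $\sigma$. Indeed, use the frame of norm $(1-|z|^2)^t$, where now $t>1$. The dilates $\sigma(\lambda z)$, $\lambda<1$, are in $L^2$ and are uniformly bounded as sections, so dominated convergence applies.

By Lemma \ref{SEIP}(i), choose $\sigma$ with $\|\sigma\|_\infty\leq C$ and $B_0(\sigma,f)=\sum_{\tilde Z}|f(z)|$. Lemma \ref{SEIP}(ii), \eqref{CLOSE} and \eqref{REP} give $\|f\|_1\leq C+C\epsilon\|f\|_1$. Hence $\|f\|_1\leq C$ if $\epsilon$ is small. But $s_0$ vanishes on $\tilde Z$, so
$$|s_0(y)|=|B_\epsilon(s_0,f)|\leq C\epsilon.$$
This is false for small $\epsilon$. For such $\epsilon$, therefore, $\tP_N(\cdot,y)\notin L^1$.
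\end{proof}

\section{Surjectivity of Poincar\'e series: Proof of Theorem \ref{SURJ}}

We first show that $P$ is surjective when $E\otimes K^{-1}$ has a positively curved weight $\psi$ on $\tM$ with $e^\psi$ integrable. We then construct such a weight by induction.

Fix a K\"ahler form $\omega$ on $M$, no longer tied to a line bundle, and give $K$ the induced metric. Sections of $K\otimes F$ are regarded as $F$-valued $(m,0)$-forms. By a \emph{weight} we mean a quasi-plurisubharmonic function on $\tM$ that is locally bounded off a proper analytic subset. For a finite set $S\subset\Gamma$ containing $1$ we put
$$\psi_S=\max_{\gamma\in S}\psi\circ\gamma.$$
An inequality $\theta+\ddbar\psi\geq0$, with $\theta$ lifted from $M$, passes to $\psi_S$.

Choose $\chi$ as in \S\ref{SETUP} with compact support $Q$, and write $\chi_\gamma=\chi\circ\gamma^{-1}$. Let $\rho=C\sum_\gamma|\gamma|\chi_\gamma$, where $|\gamma|$ is the word length for a finite generating set. Then $\rho\geq0$, the forms $d\rho$ and $\ddbar\rho$ are bounded, and $\rho\circ\gamma-\rho$ is bounded for each $\gamma$. Since $\Gamma$ has at most exponential growth, we may take $C$ so large that
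\begin{equation}\label{RHO}
e^{-\rho}\in L^1(\tM).
\end{equation}
Put $c=(1+\sup|\dbar\rho|)^{-1}$.

\subsection{Agmon estimates with singular weights}
The next lemma uses the exponential conjugation of Combes and Thomas \cite{CT}. What matters is that curvature $\tau$ allows a gain of order $\sqrt\tau$ in the exponent.

\begin{lem}\label{GAIN}
Let $F\to M$ be a Hermitian line bundle, and let $\psi$ be a weight with $\theta_F+\ddbar\psi\geq\tau\omega$, $\tau>0$. If $0\leq a\leq c\sqrt\tau$ and $k\geq1$, then every $\dbar$-closed $F$-valued $(m,k)$-form in $L^2(\tM,e^{-\psi+a\rho})$ is $\dbar$ of a form in $L^2(\tM,e^{-\psi+a\rho})$.
\end{lem}

\begin{proof}
Let $T$ be the maximal $\dbar$ operator on $F$-valued $(m,\bullet)$-forms in $L^2(e^{-\psi})$. It is closed and densely defined. Let $w\in\operatorname{Dom}T\cap\operatorname{Dom}T^*$ have degree $k\geq1$, and write $w=w_1+w_2$ with $w_1\in\ker T$ and $w_2\perp\ker T$.

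By Theorem \ref{DEM}, $w_1=Tu$ with $\tau\|u\|^2\leq\|w_1\|^2$. Since $\|w_1\|^2=\langle T^*w,u\rangle$, we get $\tau\|w_1\|^2\leq\|T^*w\|^2$. The form $w_2$ is the minimal solution of $Tw_2=Tw$, so $\tau\|w_2\|^2\leq\|Tw\|^2$. Thus
$$\tau\|w\|^2\leq\|Tw\|^2+\|T^*w\|^2.$$

Multiplication by $e^{a\rho/2}$ is an isometry from $L^2(e^{-\psi+a\rho})$ onto $L^2(e^{-\psi})$. It carries the maximal $\dbar$ operator to $T_a=T-\frac a2\dbar\rho\wedge$. This is a bounded perturbation of $T$, so the domains of $T$ and $T^*$ are unchanged. For a $(0,1)$-form $\xi$ one has $|\xi\wedge w|^2+|(\xi\wedge)^*w|^2=|\xi|^2|w|^2$. Therefore
$$\big(\|T_aw\|^2+\|T_a^*w\|^2\big)^{1/2}\geq\Big(\sqrt\tau-\frac a2\sup|\dbar\rho|\Big)\|w\|\geq\frac{\sqrt\tau}{2}\|w\|.$$
Since $T_a^2=0$, the usual Hilbert space lemma shows that the kernel and the range of $T_a$ coincide in degree $k$.
\end{proof}

\subsection{Lifting sections to the cover}

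\begin{prop}\label{LIFT}
Let $F,\psi,\tau,a$ be as in Lemma \ref{GAIN}, and suppose that $e^\psi\in L^1(\tM)$. Let $s\in H^0(M,K\otimes F)$ satisfy $\int_Q|s|^2e^{-\psi}<\infty$. Then there are $f\in H^0_{L^1}(\tM,K\otimes F)$ and a finite $S\subset\Gamma$ such that
$$Pf=s,\qquad\int_{\tM}|f|^2e^{-\psi_S+a\rho}\,dV<\infty.$$
\end{prop}

\begin{proof}
Let $\V^k$ be the space of $F$-valued $(m,k)$-forms $u$ such that $u$ and $\dbar u$ lie in $L^2(e^{-\psi_S+a\rho})$ for some finite $S$. This is a vector space, and $\Gamma$ acts on it by $\gamma\cdot u=(\gamma^{-1})^*u$, because $\rho\circ\gamma-\rho$ is bounded. By Lemma \ref{GAIN}, the complex $(\V^\bullet,\dbar)$ is exact in positive degrees. Since $e^{\psi_S}\in L^1$, the Cauchy--Schwarz inequality gives $\V^0\subset L^1$.

By a \emph{$k$-chain} we mean a $\Gamma$-equivariant map $u:\Gamma^{k+1}\to\V^\bullet$ that vanishes off finitely many orbits of the diagonal action. For $k\geq1$ its boundary is the $(k-1)$-chain
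$$Du(\gamma_0,\dots,\gamma_{k-1})=\sum_{i=0}^k(-1)^i\sum_{\gamma\in\Gamma}u(\gamma_0,\dots,\gamma_{i-1},\gamma,\gamma_i,\dots,\gamma_{k-1}).$$
These sums are finite, $D^2=0$, and $D\dbar=\dbar D$. The action on $\Gamma^{k+1}$ is free. Solving $\dbar$ once on each orbit therefore shows that a $\dbar$-closed chain with values in $\V^l$, $l\geq1$, is $\dbar$ of a chain with values in $\V^{l-1}$.

Define
$$w_k(\gamma_0,\dots,\gamma_k)=\chi_{\gamma_0}\,\dbar\chi_{\gamma_1}\wedge\dots\wedge\dbar\chi_{\gamma_k}\wedge s.$$
This is a $k$-chain with values in $\V^k$, because $Q$ is compact and $|s|^2e^{-\psi}$ is integrable on $Q$. From $\sum\chi_\gamma=1$ and $\sum\dbar\chi_\gamma=0$ we obtain
$$Dw_{k+1}=\dbar w_k.$$

Set $v_{m+1}=v_{m+2}=0$. For $k=m,m-1,\dots,1$ we construct a $k$-chain $v_k$ with values in $\V^{k-1}$ such that
$$\dbar v_k=w_k-Dv_{k+1}.$$
This equation also holds for $k=m+1$, since $w_{m+1}=0$. If it holds for $k+1$, then
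$$\dbar(w_k-Dv_{k+1})=Dw_{k+1}-D(w_{k+1}-Dv_{k+2})=0.$$
For $k\geq1$ we can thus solve for $v_k$. For $k=0$ the same computation shows that $u=w_0-Dv_1$ takes holomorphic values in $\V^0$. Put $f=u(1)$. Then
$$Pf=\sum_\gamma u(\gamma)=s-\sum_{\gamma,\gamma'}\big(v_1(\gamma',\gamma)-v_1(\gamma,\gamma')\big).$$
The series $\sum v_1(\gamma,\gamma')$ is a finite sum of Poincar\'e series of $L^1$ sections, so it converges absolutely in $L^1_{\rm loc}$. The two terms therefore cancel, and $Pf=s$.
\end{proof}

\subsection{Construction of an integrable weight}\label{IND}
Let $E=K^r\otimes G$ be as in Theorem \ref{SURJ}, and fix a nonzero $s\in H^0(M,E)$. Choose a smooth metric on $G$, and give tensor products the product metrics.

Since $E$ is big, Kodaira's lemma provides a weight $\eta\leq0$, lifted from $M$, whose curvature $\theta_E+\ddbar\eta$ dominates a K\"ahler form. After multiplying $\omega$ by a constant at the outset, we may assume that
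$$\theta_E+\ddbar\eta\geq\omega.$$
Fix $\epsilon_0>0$ with $e^{-\epsilon_0\eta}\in L^1(M)$. Choose a Hermitian line bundle $A\to M$ so positive that $\theta_A\geq2r\,\ddbar\rho$, and that for $0\leq p<r$ the bundle $K^p\otimes A$ is globally generated and has nonnegative curvature.

For $j=qr+p$ with $0\leq p<r$, put
$$E_j=E^q\otimes K^p\otimes A.$$
Then $E_{j+1}=K\otimes E_j\otimes G_j$, where $G_j=G$ if $p=r-1$, and $G_j$ is trivial otherwise.

For a small parameter $0<\sigma\leq\min(\epsilon_0,1/4)$, put
$$\tau=\frac{\sigma}{4r},\qquad a=c\sqrt\tau\leq1,\qquad b_j=(1-\sigma)j.$$
Since $a$ has order $\sqrt\sigma$, we can fix $\sigma$ so small that
\begin{equation}\label{THETA}
\vartheta:=\frac1{(1+a)(1-\sigma)}<1.
\end{equation}
The strict inequality is what will allow $r=2$.

\begin{lem}\label{TOWER}
For each $j=qr+p\geq r$ there is a weight $\psi_j$, bounded above on $\tM$, such that
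\begin{enumerate}
\item[(i)] $\theta_{E_j}+\ddbar\psi_j\geq0$;
\item[(ii)] $\psi_j\geq q\log|s|^2-C_j$ on $Q$, for some constant $C_j$;
\item[(iii)] $\exp(\psi_j/b_j+a\rho)\in L^1(\tM)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=r$ take $\psi_r=\log|s|^2-2r\rho$. Property (i) follows from the choice of $A$, (ii) is clear, and (iii) follows from \eqref{RHO}.

Suppose that $\psi_j$ has been constructed, and put $t=\sigma/b_j$. Since $j/(2r)\leq q\leq j/r$ and $b_j\geq3/2$, we have
$$2\tau\leq tq\leq\epsilon_0,\qquad(1-t)b_j=b_j-\sigma\geq1.$$
As $G_j$ is nef, there is $\varphi\in C^\infty(M)$ with $\theta_{G_j}+\ddbar\varphi\geq-\tau\omega$. On $F=E_j\otimes G_j$ consider the weight
$$\Psi=(1-t)\psi_j+tq\,\eta+\varphi.$$
It satisfies $\theta_F+\ddbar\Psi\geq(tq-\tau)\omega\geq\tau\omega$. Since $\psi_j$ is bounded above and $1-t\geq1/b_j$, we have $e^\Psi\leq Ce^{\psi_j/b_j}\in L^1$.

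Write $j+1=q'r+p'$, and let $\alpha_1,\dots,\alpha_l$ be sections generating $K^{p'}\otimes A$. Since $q'\geq q$, property (ii) shows that the sections $s^{q'}\alpha_i$ of $E_{j+1}=K\otimes F$ satisfy
$$|s^{q'}\alpha_i|^2e^{-\Psi}\leq Ce^{-\epsilon_0\eta}\quad\text{on }Q.$$
Proposition \ref{LIFT} gives integrable holomorphic sections $f_i$ with $Pf_i=s^{q'}\alpha_i$ and $\int|f_i|^2e^{-\Psi_S+a\rho}<\infty$ for some finite $S$.

Ideals in the local rings of $\tM$ are closed under locally uniform convergence, by Cartan's closure theorem. So the germ of $Pf_i$ at any point lies in the ideal generated by the translates of $f_i$, and hence by finitely many of them. Since $Q$ is compact, there is a finite $S'\subset\Gamma$ such that
$$\psi_{j+1}:=\log\sum_i\sum_{\gamma\in S'}|\gamma^*f_i|^2$$
satisfies (ii). It satisfies (i) because the $\gamma^*f_i$ are holomorphic. It is bounded above because integrable holomorphic sections on $\tM$ are bounded.

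It remains to prove (iii). We have $\Psi\leq(1-t)\psi_j+C$. After enlarging $S$, the functions
$$X=\psi_{j+1}-(1-t)(\psi_j)_S+a\rho,\qquad Y=(\psi_j)_S/b_j+a\rho$$
therefore have integrable exponentials. Since $b_{j+1}=1+(b_j-\sigma)$,
$$\frac{\psi_{j+1}}{b_{j+1}}+a\rho=\frac{X+(b_j-\sigma)Y}{1+(b_j-\sigma)}.$$
This is a convex combination of $X$ and $Y$, so (iii) follows from H\"older's inequality.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{SURJ}]
Let $s$ be as in \S\ref{IND}. For $j=qr+p\geq r$ put $\beta=\vartheta/j$. By \eqref{THETA},
$$\beta\psi_j=\frac1{1+a}\Big(\frac{\psi_j}{b_j}+a\rho\Big)+\frac a{1+a}(-\rho).$$
Hence $e^{\beta\psi_j}\in L^1$, by Lemma \ref{TOWER}(iii), \eqref{RHO} and H\"older's inequality.

Put $\epsilon=\min(\epsilon_0,(1-\vartheta)/r)>0$. Since $\beta q\leq\vartheta/r$ and $r\geq2$,
$$\lambda:=1-\frac1r-\beta q-\epsilon\geq1-\frac2r\geq0.$$
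The curvature of $F=E\otimes K^{-1}$ is
$$\theta_F=\Big(1-\frac1r\Big)\theta_E+\frac1r\theta_G=\beta\theta_{E_j}+(\lambda+\epsilon)\theta_E+\frac1r\theta_G-\beta\theta_{K^p\otimes A}.$$
Choose $j$ so large that $\beta\theta_{K^p\otimes A}\leq\epsilon\omega/4$. Choose $\varphi\in C^\infty(M)$ with $\theta_G+\ddbar\varphi\geq-\epsilon\omega/4$. The weight
$$\Psi=\beta\psi_j+\lambda\log|s|^2+\epsilon\eta+\varphi/r$$
then satisfies $\theta_F+\ddbar\Psi\geq\epsilon\omega/2$, and $e^\Psi\leq Ce^{\beta\psi_j}\in L^1$. Since $\beta q+\lambda<1$, Lemma \ref{TOWER}(ii) gives $|s|^2e^{-\Psi}\leq Ce^{-\epsilon_0\eta}$ on $Q$. Proposition \ref{LIFT}, applied with zero gain in the exponent, yields $f\in H^0_{L^1}(\tM,E)$ with $Pf=s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Surjectivity is Theorem \ref{SURJ} with $r=2$ and $G=L^N\otimes K^{-2}$. Suppose that the series in \eqref{SUM} converges normally. Its sum $\Pi_N^\Gamma(x,y)$ is a kernel on $M\times M$, holomorphic in $x$ and antiholomorphic in $y$. Any $f\in H^0_{L^1}(\tM,L^N)$ is bounded, hence in $L^2$, so $\tP_Nf=f$. By Fubini's theorem,
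$$\int_M\Pi_N^\Gamma(x,y)Pf(y)\,dV(y)=\sum_\gamma\int_{\tM}\tP_N(\gamma x,y)f(y)\,dV(y)=Pf(x).$$
Since $P$ is surjective, $\Pi_N^\Gamma$ reproduces all of $H^0(M,L^N)$. It is therefore equal to $\Pi_N$. The converse is part of the definition.
\end{proof}

\end{document}
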